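\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm,thmtools}
\usepackage[margin=25mm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[itemize]{topsep=0ex,itemsep=0.5ex,parsep=0ex}
\setlist[enumerate]{topsep=0ex,itemsep=0.5ex,parsep=0ex}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\crefname{observation}{Observation}{Observations}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ANdim}{ANdim}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\begin{document}

\title{\bf A Short Proof that Proper Minor-Closed Classes\\ have Assouad--Nagata Dimension at most 2}
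\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distel and Liu independently proved that the Assouad--Nagata dimension of a proper minor-closed class of graphs is at most 2, and is at most 1 exactly when the class has bounded treewidth. Both proofs go through the Graph Minor Structure Theorem. We prove the upper bounds from first principles, for weighted graphs. The proof uses no structure theorem and no surfaces, and one induction gives both bounds.
\end{abstract}

\section{Introduction}

The asymptotic dimension of a metric space, due to Gromov~\cite{Gromov}, counts the colours needed so that, at every scale, the monochromatic pieces have bounded diameter. The Assouad--Nagata dimension~\cite{Nagata,Assouad}, written $\ANdim$, asks in addition that this bound be linear in the scale. Definitions are given in \cref{secControl}.

Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott~\cite{Bonamy} proved that proper minor-closed classes have asymptotic dimension at most 2. Distel~\cite{Distel} and Liu~\cite{Liu} independently strengthened this as follows.

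\begin{theorem}[\cite{Distel,Liu}]
\label{main}
Let $\mathcal{G}$ be a proper minor-closed class of graphs. Then
\begin{enumerate}[(a)]
\item $\ANdim(\mathcal{G})\leq 2$; and
\item $\ANdim(\mathcal{G})\leq 1$ if and only if the treewidth of $\mathcal{G}$ is bounded.
\end{enumerate}
\end{theorem}

All three papers start from the Graph Minor Structure Theorem of Robertson and Seymour~\cite{RS16}. They then colour graphs that almost embed in a surface, and combine these colourings along a tree-decomposition. Without the structure theorem, Ostrovskii and Rosenthal~\cite{OR} obtained a bound on the dimension of $K_t$-minor-free graphs that is exponential in $t$. We know of no earlier argument that avoids the structure theorem and gives a bound independent of $t$. See \cite{HIMW} for recent work on excluded induced and fat minors, and \cite{LPTT} for an application of the weighted form of \cref{main} to tree covers.

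This paper gives a direct proof of that weighted form, which is also due to Distel and Liu.

\begin{theorem}
\label{mainWeighted}
For all integers $t\geq 1$ and $k\geq 0$,
\begin{enumerate}[(a)]
\item the class of $K_t$-minor-free weighted graphs has Assouad--Nagata dimension at most 2; and
\item the class of weighted graphs of treewidth at most $k$ has Assouad--Nagata dimension at most 1.
\end{enumerate}
\end{theorem}

The only outside fact used for \cref{mainWeighted} is the Helly property of subtrees of a tree. The ``only if'' part of \cref{main}~(b) is the usual lower bound from grids, and for this we quote the Grid Minor Theorem and the Hex Lemma.

The idea is as follows. Suppose that $X_1,\dots,X_q,C$ are the branch sets of a clique minor. We remove layers from $C$ until no remaining component is adjacent to all of $X_1,\dots,X_q$. Each layer is supplied by induction, with part of the previous layer serving as an extra branch set. So each layer has dimension at most 2. Each component left behind attaches along a set of dimension at most 1, built from boundedly many shortest paths. A gluing lemma then shows that the union of all the layers has dimension at most 2. For bounded treewidth, single vertices replace the shortest paths and both dimensions drop by one. The price of this simplicity is a very large constant in the linear bound, which we do not try to estimate.

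Several ingredients are borrowed. Growing a clique minor along shortest paths goes back to Andreae~\cite{Andreae}; it was applied to metric decompositions by Abraham et al.~\cite{AGGNT}, and Chang et al.~\cite{CCLMST} thicken the branch sets to create buffers. Inductions that hit all connected sets meeting some prescribed sets appear in \cite{ISW,HLMR}, and we take the word ``rich'' from the latter. Our layers imitate the breadth-first layers of a chordal graph, as used in \cite{DMW}. \cref{combine} is a form of the finite union theorem of Bell and Dranishnikov~\cite{BD}, and \cref{glue} adapts the Partition Theorem of Dranishnikov~\cite{Dranishnikov}. The reduction to one scale is from \cite{Bonamy,Liu}, and the weighted completion of a tree-decomposition is from \cite{Distel}. Our contribution is the induction in \cref{mainLemma}, which carries a colouring and low-dimensional boundaries together.

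\subsection{Basic definitions}

Graphs are finite. In a \defn{weighted graph} $G$ each edge has a positive real length, and subgraphs inherit these lengths. An unweighted graph has all lengths equal to 1. (Edges of infinite length, which \cite{Distel} allows, can be deleted without changing any distance.) We write $\dist_G$ for the shortest-path distance between vertices or sets of vertices. It is $\infty$ when there is no path, and in particular when one of the sets is empty. For $X\subseteq V(G)$ and $a\geq 0$, let $N^a_G(X):=\{v:\dist_G(v,X)\leq a\}$.

A set $S\subseteq V(G)$ is \defn{connected} if it is nonempty and $G[S]$ is connected. The \defn{components} of $S$ are its maximal connected subsets. A \defn{neighbour} of $S$ is a vertex outside $S$ that is joined by an edge to $S$. Two disjoint sets are \defn{adjacent} if one contains a neighbour of the other. These notions ignore lengths. A \defn{clique model} is a sequence of connected sets that are pairwise disjoint and pairwise adjacent. Thus $G$ is $K_t$-minor-free exactly when it has no clique model with $t$ terms.

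\subsection{Colourings and control functions}
\label{secControl}

For $r>0$, an \defn{$r$-path} in $G$ is a nonempty finite sequence of vertices, with repetition allowed, in which consecutive terms are at distance at most $r$ in $G$. Its \defn{span} is the distance in $G$ between its first and last terms. A \defn{subpath} is a nonempty block of consecutive terms.

Let $Z\subseteq V(G)$. An \defn{$(m,r,d)$-colouring of $Z$ in $G$} is a map $Z\to\{1,\dots,m\}$ under which every monochromatic $r$-path in $G$ with all terms in $Z$ has span at most $d$. It remains one if we decrease $r$, increase $m$ or $d$, or restrict to a subset of $Z$. For a function $f:\mathbb{R}^+\to\mathbb{R}^+$, we say that $Z$ is \defn{$(m,f)$-controlled} in $G$ if it has an $(m,r,f(r))$-colouring in $G$ for every $r>0$.

The \defn{Assouad--Nagata dimension} of a class $\mathcal{G}$ is the least $n\geq 0$ for which there is a constant $c$ such that $V(G)$ is $(n+1,r\mapsto cr)$-controlled in $G$ for every $G\in\mathcal{G}$. This agrees with the definition by covers: the sets of the cover are the classes of the relation ``joined by a monochromatic $r$-path''.

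\section{Combining Colourings}

We begin with two observations. The second is a special case of the rerouting argument in \cite{Distel}.

\begin{observation}
\label{local}
Let $Z\subseteq S\subseteq V(G)$ with $\dist_G(Z,V(G)\setminus S)>r$. Then every $(m,r,d)$-colouring of $Z$ in $G[S]$ is an $(m,r,d)$-colouring of $Z$ in $G$.
\end{observation}

\begin{proof}
A path of length at most $r$ that starts in $Z$ stays in $S$. So $G$ and $G[S]$ have the same $r$-paths with terms in $Z$, and their spans are no larger in $G$.
\end{proof}

\begin{observation}
\label{skip}
Let $P$ be an $r$-path that meets a set $B$, and suppose that every subpath of $P$ avoiding $B$ has span at most $d$. Then the terms of $P$ in $B$ form a $(d+2r)$-path $P'$, and the span of $P$ exceeds that of $P'$ by at most $2d+2r$.
\end{observation}

\begin{proof}
Two consecutive terms of $P'$ are either consecutive in $P$ or separated by one subpath avoiding $B$. Similarly, each end of $P$ is within distance $d+r$ of the corresponding end of $P'$.
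\end{proof}

For functions $f,g:\mathbb{R}^+\to\mathbb{R}^+$, define
\[
(f\oplus g)(r):=f(g(r)+4r)+2g(r)+4r .
\]
In part~(b) of the next lemma, note that $Z$ need only be controlled after $X$ is deleted.

\begin{lemma}
\label{combine}
Let $X$ be $(m,f)$-controlled in a weighted graph $G$.
\begin{enumerate}[(a)]
\item For $a\geq 0$, the set $N^a_G(X)$ is $(m,\,r\mapsto f(r+2a)+2a)$-controlled in $G$.
\item If $Z\subseteq V(G)\setminus X$ is $(m,g)$-controlled in $G-X$, then $X\cup Z$ is $(m,f\oplus g)$-controlled in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take an $(m,r+2a,f(r+2a))$-colouring of $X$. For each $v\in N^a_G(X)$ fix a nearest vertex $\pi(v)\in X$, and give $v$ the colour of $\pi(v)$. Then $\pi$ maps each monochromatic $r$-path to a monochromatic $(r+2a)$-path in $X$, and moves each end by at most $a$.

For (b), let $d:=g(r)$ and $B:=N^r_G(X)$. By \cref{local}, $Z\setminus B$ has an $(m,r,d)$-colouring in $G$. By (a), $B$ has an $(m,d+2r,f(d+4r)+2r)$-colouring in $G$. Use both. A monochromatic $r$-path that avoids $B$ has span at most $d$. By \cref{skip}, one that meets $B$ has span at most $f(d+4r)+2r+2d+2r=(f\oplus g)(r)$.
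\end{proof}

We will need sets that stay controlled as the graph beside them shrinks. For disjoint $X,D\subseteq V(G)$, say that $X$ is \defn{$(n,f)$-thin towards $D$} if $X$ is $(n+1,f)$-controlled in $G[X\cup S]$ for every $S\subseteq D$. In this case $X$ is also $(n,f)$-thin towards each subset of $D$. Let $f^+(r):=f(r+2)+2$.

\begin{lemma}
\label{thin}
Let $X$ be $(n,f)$-thin towards $D$.
\begin{enumerate}[(a)]
\item The set $X^+:=N^1_{G[X\cup D]}(X)$ is $(n,f^+)$-thin towards $D\setminus X^+$.
\item If $X'\subseteq D$ is $(n,g)$-thin towards $D'\subseteq D\setminus X'$, then $X\cup X'$ is $(n,f\oplus g)$-thin towards $D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $S\subseteq D\setminus X^+$ and $H:=G[X^+\cup S]$. Then $X$ is $(n+1,f)$-controlled in $H$. A shortest path in $G[X\cup D]$ from a vertex of $X^+$ to $X$ lies in $X^+$, so $X^+\subseteq N^1_H(X)$. Now apply \cref{combine}~(a).

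For (b), let $S\subseteq D'$ and $H:=G[X\cup X'\cup S]$. Then $X$ is $(n+1,f)$-controlled in $H$, and $X'$ is $(n+1,g)$-controlled in $H-X$. Now apply \cref{combine}~(b).
\end{proof}

\section{Colourings on Layers}

\cref{combine} handles a bounded number of layers. The next lemma handles arbitrarily many, provided that the graph can be cut between them along sets needing one colour fewer.

\begin{lemma}
\label{glue}
For every integer $n\geq 0$ and function $f$ there is a function $f^*$ with the following property. Let $H$ be a weighted graph, let $V(H)=C_0\supseteq C_1\supseteq\cdots$ be sets that are eventually empty, and let $V_i\subseteq C_i$. Suppose that for every $i\geq 0$:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $C_{i+1}$ is a union of components of $C_i\setminus V_i$;
\item $V_i$ is $(n+2,f)$-controlled in $H[C_i]$;
\item $\dist_H(C_{i+p},V(H)\setminus C_i)>p$ for every integer $p\geq 1$; and
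\item for each component $D$ of $C_i$, the neighbours of $D$ lie in a set $X$ that is $(n+1,f)$-controlled in $H[X\cup D]$.
\end{enumerate}
Then $U:=\bigcup_i V_i$ is $(n+2,f^*)$-controlled in $H$.
\end{lemma}

\begin{proof}
Let $\varphi_0:=f$ and $\varphi_{p+1}:=f\oplus\varphi_p$.

\textbf{Claim 1:} For all integers $i,p\geq 0$ and $s\geq 1$, the set $V_i\cup\dots\cup V_{i+p}$ has an $(n+2,s,\varphi_{p+s}(s))$-colouring in $H$.

By (L1), a set that is controlled in $H[C_{h+1}]$ is controlled in $H[C_h]-V_h$ with the same parameters. So (L2), \cref{combine}~(b) and induction on $\ell$ show that $V_h\cup\dots\cup V_{h+\ell}$ is $(n+2,\varphi_\ell)$-controlled in $H[C_h]$ for all $h,\ell\geq 0$. Take $h:=\max(i-s,0)$ and $\ell:=p+s$, and restrict to $V_i\cup\dots\cup V_{i+p}\subseteq C_i$. By (L3) we have $\dist_H(C_i,V(H)\setminus C_h)>s$, so \cref{local} proves the claim.

Now fix $r>0$. By rounding up, we may assume that $r$ is an integer. Set
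\[
L:=(n+3)r,\qquad d:=f(r+2L)+2L,\qquad s:=\lceil d+2r\rceil,\qquad I:=\{0,L,2L,\dots\}.
\]
For $i\in I$, let $\delta_i(v):=\dist_H(v,V(H)\setminus C_i)$. For fixed $v$, the value $\delta_i(v)$ is non-increasing in $i$, starts at $\infty$, and is eventually $0$. Define the \defn{shells}
\[
Y_i:=\{v\in V(H): r<\delta_i(v)\leq L\}\quad (i\in I),\qquad\text{and let}\qquad Y:=\bigcup_{i\in I}Y_i .
\]
By (L3), $Y_i\subseteq C_i\setminus C_{i+L}$, so the shells are pairwise disjoint.

\textbf{Claim 2:} Every $r$-path with terms in $Y$ lies in one shell, and $Y$ has an $(n+1,r,d)$-colouring $a$ in $H$.

A path of length at most $r$ that starts in $Y_i$ stays in one component of $C_i$. In particular it misses all shells of smaller index. Hence each $r$-path with terms in $Y$ lies in $Y_i\cap D$ for some $i\in I$ and some component $D$ of $C_i$, and it suffices to colour each such set. Let $X$ be as in (L4). A shortest path from $v\in Y_i\cap D$ to $V(H)\setminus C_i$ stays in $D$ until it reaches $X$. Thus $Y_i\cap D\subseteq N^L_{H[X\cup D]}(X)$. By \cref{combine}~(a), $Y_i\cap D$ has an $(n+1,r,d)$-colouring in $H[X\cup D]$, and by \cref{local} this is also one in $H$. This proves the claim.

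We now define a colouring $c$ of $U\cup Y$. The \defn{depth} of $v\in Y_i$ is the integer $j\in\{1,\dots,n+2\}$ with $jr<\delta_i(v)\leq (j+1)r$. For $v\in Y$ of depth $j$, let
\[
c(v):=\begin{cases} a(v) & \text{if } a(v)<j,\\ a(v)+1 & \text{if } a(v)\geq j.\end{cases}
\]
So no vertex of depth $j$ has colour $j$. The set $U\setminus Y$ is partitioned by the sets
\[
R_i:=\{v\in U\setminus Y:\delta_i(v)>L\text{ and }\delta_{i+L}(v)\leq r\}\qquad(i\in I).
\]
By (L3), $R_i\subseteq C_i\setminus C_{i+2L}$, and so $R_i\subseteq V_i\cup\dots\cup V_{i+2L}$. On each $R_i$, let $c$ be an $(n+2,s,\varphi_{2L+s}(s))$-colouring given by Claim~1.

Consider an $r$-path $P$ whose terms all have colour $j$. Let $i\in I$. No term of $P$ has $jr<\delta_i\leq (j+1)r$, and one step changes $\delta_i$ by at most $r$. Therefore
\begin{equation}
\label{side}
\text{either $\delta_i\leq jr$ throughout $P$, or $\delta_i>(j+1)r$ throughout $P$.}
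\end{equation}
This has two consequences. First, a subpath of $P$ with terms in $Y$ lies in one shell, so by \eqref{side} its depths are all less than $j$ or all greater than $j$. On this subpath, $a$ is constantly $j-1$ in the first case and constantly $j$ in the second. So its span is at most $d$. Second, outside $Y$ each $\delta_i$ is either at most $r$ or greater than $L$, so by \eqref{side} all terms of $P$ outside $Y$ lie in the same set $R_i$.

If $P$ lies in $Y$, its span is at most $d$. Otherwise \cref{skip}, with $B:=U\setminus Y$, bounds its span by $f^*(r):=\varphi_{2L+s}(s)+2d+2r$. This depends only on $n$, $f$ and $r$.
\end{proof}

\section{Colourings on Proper Minor-Closed Classes}

The following definition lets us treat both parts of \cref{mainWeighted} at once. A weighted graph is \defn{$(t,n)$-tame} if it is $K_t$-minor-free and, for every clique model $(X_1,\dots,X_q,C)$ with $q\geq 0$, there is a connected set $T\subseteq C$ that is adjacent to each of $X_1,\dots,X_q$ and is $(n,r\mapsto 2tr)$-thin towards $C\setminus T$.

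\begin{proposition}
\label{tame}
Let $G$ be a weighted graph.
\begin{enumerate}[(a)]
\item If $G$ is $K_t$-minor-free, then $G$ is $(t,1)$-tame.
\item If $G$ has a tree-decomposition of width at most $k$ whose bags are cliques, then $G$ is $(k+2,0)$-tame.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(X_1,\dots,X_q,C)$ be a clique model. For (a), note that $q<t$. Pick $z\in C$. If $q=0$, take $T:=\{z\}$. Otherwise let $P_i$ be a shortest path in $G[C]$ from $z$ to a neighbour of $X_i$, and let $T:=V(P_1)\cup\dots\cup V(P_q)$. Given $r>0$, colour each $v\in T$ by the parity of $h(v):=\lfloor\dist_{G[C]}(z,v)/r\rfloor$.

Let $T\subseteq S\subseteq C$, and let $P$ be a monochromatic $r$-path in $G[S]$ with terms in $T$. One step of $P$ changes $h$ by at most 1, so $h$ is constant on $P$. Hence any two terms of $P$ on the same path $P_i$ are within distance $r$ along $P_i$. A shortest subsequence of $P$ that is an $r$-path with the same ends therefore has at most two terms on each $P_i$. So $P$ has span at most $2tr$.

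For (b), the bags that meet a connected set form a subtree, and adjacent sets give intersecting subtrees. By the Helly property, some bag meets all of $X_1,\dots,X_q,C$. Thus $q+1\leq k+1$, so $G$ is $K_{k+2}$-minor-free. Since this bag is a clique, we can take $T:=\{z\}$ for any vertex $z$ of $C$ in it.
\end{proof}

Fix $n$ and a clique model $(X_1,\dots,X_q,C)$. A set is \defn{rich} if it is a connected subset of $C$ that is adjacent to each of $X_1,\dots,X_q$. An \defn{$f$-cap} of a set $D\subseteq C$ is a rich set, disjoint from $D$, that contains every neighbour of $D$ in $C$ and is $(n,f)$-thin towards $D$. The next lemma is the heart of the proof.

\begin{lemma}
\label{mainLemma}
For all integers $t>q\geq 0$ and $n\geq 0$ there is a function $f_q$, depending only on $t$, $q$ and $n$, with the following property. For every clique model $(X_1,\dots,X_q,C)$ in a $(t,n)$-tame weighted graph $G$, there is a set $U\subseteq C$ such that:
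\begin{enumerate}[(a)]
\item $U$ is $(n+2,f_q)$-controlled in $G[C]$;
\item no component of $C\setminus U$ is rich; and
\item every component of $C\setminus U$ has an $f_q$-cap contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $q$. For $q=t-1$ there is no such clique model, and any function will do. Let $q<t-1$. Define $g(r):=\max(f_{q+1}(r),2tr)$, and let $f_q$ be the pointwise maximum of $g^+\oplus g^+$ and the function $(g^+)^*$ from \cref{glue}. Throughout, ``rich'' and ``cap'' refer to $(X_1,\dots,X_q,C)$.

We construct sets $C=C_0\supseteq C_1\supseteq\cdots$ and $V_i\subseteq C_i$ so that, for $i\geq 1$,
\begin{equation}
\label{invariant}
\text{each component $D$ of $C_i$ is rich and has a $g^+$-cap $X_D\subseteq V_{i-1}$.}
\end{equation}
For the only component $C$ of $C_0$, put $X_C:=\emptyset$. In all cases, $X_D$ contains every neighbour of $D$ in $C$.

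\textbf{Building a layer.} Suppose that $C_i$ is defined. For each component $D$ of $C_i$, we choose a nonempty set $U_D\subseteq D$ such that:
\begin{enumerate}[(i)]
\item $U_D$ is $(n+2,g)$-controlled in $G[D]$;
\item no rich component of $D\setminus U_D$ is adjacent to $X_D$; and
\item for each component $E$ of $D\setminus U_D$, some rich set $X\subseteq U_D$ contains every neighbour of $E$ in $D$, is $(n,g)$-thin towards $E$, and, if $i\geq 1$, is adjacent to $X_D$.
\end{enumerate}
If $i=0$, let $U_C$ be the set $T$ given by tameness, and use $X:=T$ in (iii). If $i\geq 1$, then $D$ is a proper subset of the connected set $C$, so $D$ is adjacent to $X_D$. Hence $(X_1,\dots,X_q,X_D,D)$ is a clique model, and we let $U_D$ be the set that the induction hypothesis gives for it. Properties (i)--(iii) are then (a)--(c) for this longer model, and $U_D\neq\emptyset$ by (ii). Now define
\[
U_i:=\bigcup_D U_D,\qquad V_i:=N^1_{G[C_i]}(U_i),
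\]
and let $C_{i+1}$ be the union of the rich components of $C_i\setminus V_i$.

\textbf{Finding caps.} Let $D'$ be any component of $C_i\setminus V_i$. Then $D'\subseteq E\subseteq D$ for a component $D$ of $C_i$ and a component $E$ of $D\setminus U_D$. Take $X$ as in (iii), and let $X^+:=N^1_{G[X\cup E]}(X)$. A path in $G[C_i]$ can leave $E$ only through $X$, so
\[
X^+=X\cup(E\cap V_i).
\]
Thus $X^+\subseteq V_i$, and $X^+$ contains every neighbour of $D'$ in $D$. The set $X^+$ is connected and contains $X$, so it is rich. By \cref{thin}~(a), it is $(n,g^+)$-thin towards $D'$. Any other neighbour of $D'$ in $C$ lies in $X_D$. There are two cases.
\begin{itemize}
\item If $D'$ is rich, then so is $E$, and by (ii) $D'$ has no neighbour in $X_D$. So $X_{D'}:=X^+$ is a $g^+$-cap of $D'$. This establishes \eqref{invariant} for $i+1$.
\item If $D'$ is not rich, consider $X_D\cup X^+$. It is connected by (iii), and hence rich. By \cref{thin}~(b), it is a $(g^+\oplus g^+)$-cap of $D'$.
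\end{itemize}

Since $V_i\neq\emptyset$ whenever $C_i\neq\emptyset$, the sets $C_i$ are eventually empty. Let $U:=\bigcup_i V_i$. Then $C\setminus U$ is the union, over all $i$, of the sets $D'$ in the second case. Each of them is connected and has an $f_q$-cap contained in $U$, so they are exactly the components of $C\setminus U$. This proves (b) and (c).

\textbf{Colouring $U$.} For (a), we apply \cref{glue} to $H:=G[C]$ with the function $g^+$. Condition (L1) holds by construction, and (L4) holds with $X:=X_D$. Distinct components of $C_i$ are at infinite distance in $G[C_i]$, so $U_i$ is $(n+2,g)$-controlled in $G[C_i]$ by (i). Then \cref{combine}~(a) gives (L2).

It remains to check (L3). Every $v\in C_{j+1}$ lies in a rich component $E$ of some $D\setminus U_D$, where $D$ is a component of $C_j$. By (ii), all neighbours of $E$ in $C$ lie in $U_j$. So every path in $H$ from $v$ to $C\setminus C_j$ begins with a path in $G[C_j]$ from $v$ to $U_j$. This initial path has length greater than 1, as $v\notin V_j$, and it ends in $C_j$. Applying this successively for $j=i+p-1,\dots,i$ shows that every path in $H$ from $C_{i+p}$ to $C\setminus C_i$ has length greater than $p$.
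\end{proof}

The main theorems now follow.

\begin{proof}[Proof of \cref{mainWeighted}]
Let $G$ be a connected $(t,n)$-tame weighted graph, and apply \cref{mainLemma} with $q=0$ and $C=V(G)$. Every connected set is now rich, so $U=V(G)$. Hence $V(G)$ has an $(n+2,1,c)$-colouring in $G$, where $c:=f_0(1)$ depends only on $t$ and $n$.

Now let $G$ belong to one of the two classes, and let $r>0$. Components can be coloured separately, so assume that $G$ is connected. Let $G'$ be obtained by dividing all lengths by $r$. In case~(a), $G'$ is $(t,1)$-tame by \cref{tame}~(a). In case~(b), take a tree-decomposition of $G'$ of width at most $k$, and join any two non-adjacent vertices $u,v$ that share a bag by an edge of length $\dist_{G'}(u,v)$. This changes no distance, and the resulting graph is $(k+2,0)$-tame by \cref{tame}~(b).

So $V(G)$ has an $(n+2,1,c)$-colouring in $G'$, with $n=1$ in case~(a) and $n=0$ in case~(b), where $c$ depends only on $t$ or $k$ respectively. The same map is an $(n+2,r,cr)$-colouring of $V(G)$ in $G$.
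\end{proof}

\begin{proof}[Proof of \cref{main}]
A proper minor-closed class is $K_t$-minor-free for some $t$. So \cref{mainWeighted} gives (a) and the ``if'' part of (b).

Suppose that $\mathcal{G}$ has unbounded treewidth. The Grid Minor Theorem~\cite{RS5} states that, for each $N$, every graph of sufficiently large treewidth has the $N\times N$ grid as a minor. So $\mathcal{G}$ contains all these grids. The Hex Lemma~\cite{Gale} implies that every 2-colouring of $\{1,\dots,N\}^2$ has a monochromatic sequence of points joining two opposite sides, in which consecutive points differ by at most 1 in each coordinate. In the grid, this is a monochromatic 2-path of span at least $N-1$. Since $N$ is arbitrary, $\ANdim(\mathcal{G})\geq 2$.
\end{proof}

\end{document}
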